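\documentclass[11pt,draftclsnofoot,journal,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{keyquestion}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bq}{\boldsymbol{q}}

\begin{document}

\title{Equilibrium Uniqueness for Personalized Pricing Through User Profiling in Arbitrary Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller who mines social networks for her customers' valuations gives them a reason to stay silent, and each silent user makes the network less useful to his friends. Lin, Duan, and Huang modeled this interaction as a dynamic Bayesian game. They showed that its perfect Bayesian equilibrium (PBE) is unique when identical users form a complete network and valuations are uniform or, more generally, when both the distribution function and the revenue curve are concave. This paper determines exactly which valuation distributions make the equilibrium unique. We first show that a PBE exists for every network and every atomless distribution with finite mean, although the seller may have to randomize her uniform price. We then give two conditions on the distribution that are necessary and sufficient for users' equilibrium behavior to be unique on all weighted directed networks. If either condition fails, multiple equilibria already arise in the original model with two identical users. The conditions hold for the exponential and Pareto distributions and for the truncated normal distribution of the original empirical study, but they fail for some log-concave densities. Finally, we allow users to have private preferences for social networking, a case that was left open even for uniform valuations. We characterize the distributions for which the equilibrium is then unique and has deterministic prices.
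\end{abstract}

\section{Introduction}

Posts, likes, and comments reveal how much a person would pay for a product. A seller who can read this information charges profiled users their full valuations and offers a uniform price to everyone else. A user with a high valuation may therefore withdraw from the social network. His withdrawal changes the seller's belief about non-profiled users, and it also lowers the benefit that other users draw from being active.

Lin, Duan, and Huang \cite{LDH} introduced a three-stage Bayesian game that captures both effects. Their main theorem \cite[Theorem~2]{LDH} characterizes a unique perfect Bayesian equilibrium (PBE) for identical users on a complete network with uniform valuations. They extend it to distributions $F$ for which both $F(p)$ and $p(1-F(p))$ are concave \cite[Proposition~11]{LDH}. For partially connected networks and for heterogeneous social preferences they derive equilibrium equations, but leave existence and uniqueness unresolved \cite[Section~VIII]{LDH}. The distribution fitted in their empirical study violates both concavity assumptions, and its equilibrium is reported only where one exists. Since the policy conclusions of the model compare equilibria across parameters, two questions need an answer.

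\begin{keyquestion}
Does a PBE exist for every network and every valuation distribution?
\end{keyquestion}

\begin{keyquestion}
For which valuation distributions is the PBE unique, whatever the network and the profiling accuracy?
\end{keyquestion}

There are two obstacles. Without concave revenue, the seller's best price can jump, so an equilibrium may require a random price. Moreover, users' activities are complements, and complementarity can sustain several levels of participation. We handle both by separating the game into one game between the seller and each user. We identify the exact property of these small games that survives coupling through an arbitrary network, and then express that property in terms of the valuation distribution.

Our contributions are as follows.

\begin{itemize}
\item \emph{Existence without shape assumptions:} A PBE exists for all networks, all social preferences, and all atomless valuation distributions with finite mean (Theorem~\ref{thm:exist}). Random prices are needed even for exponential valuations.

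\item \emph{Exact condition for uniqueness:} Users' equilibrium behavior is unique on every network if and only if the distribution satisfies two explicit conditions, (A1) and (A2) (Theorem~\ref{thm:main}). Necessity holds within the original model with two users. Under these conditions, a simple iteration converges to the equilibrium at a geometric rate.

\item \emph{Private social preferences:} With arbitrary private preferences, the equilibrium is always unique and attainable with deterministic prices if and only if (A2) holds and revenue is concave above the monopoly price (Theorem~\ref{thm:private}). This includes uniform valuations and thus settles the case left open in \cite[Section~VIII-A]{LDH}.

\item \emph{Robustness of the pricing insight:} For uniform valuations, better profiling weakly raises the uniform price at every position of every network (Corollary~\ref{cor:uniform}).
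\end{itemize}

Section~\ref{sec:related} discusses related work, and Section~\ref{sec:model} describes the model. Section~\ref{sec:alternate} analyzes the decisions of the seller and the users, and Section~\ref{sec:pbe} proves the characterization of uniqueness. Section~\ref{sec:private} treats private preferences. Section~\ref{sec:dist} applies the results to specific distributions, and Section~\ref{sec:conclusion} concludes. The appendices contain the proofs.

\section{Related Work}\label{sec:related}

Several papers study consumers who conceal information from a price-discriminating seller (e.g., \cite{CTW,BV,MSV,VW}). Conitzer et al.\ \cite{CTW} let repeat buyers pay for anonymity. Belleflamme and Vergote \cite{BV} consider a monopolist who identifies valuations with some probability and consumers who can buy a hiding technology. Our game between the seller and one user has the same structure, with the forgone social benefit as the cost of hiding. In those papers the cost is exogenous, whereas here it depends on the equilibrium behavior of other users. Unobserved buyer decisions are also known to produce random prices in hold-up problems \cite{Gul}.

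The closest work is \cite{LDH}. We take from it the model, the observation that users choose extreme activity levels according to a threshold, and the argument that identical users share one threshold. A companion paper \cite{LDH2} studies buyers who manipulate what the seller learns about the correlation of their preferences, which is a different game. We know of no earlier necessary and sufficient condition for uniqueness in the game of \cite{LDH}.

Our network argument uses the classical principle that a monotone and strictly subhomogeneous map has at most one positive fixed point \cite{Kras,Yates,Kennan}. Ceparano and Quartieri \cite{CQ} prove related results for games with concave increasing best replies. The new part of our analysis is to determine when a user's activity has this property once the seller's possibly random price has adjusted, and to show that the property is also necessary.

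\section{System Model}\label{sec:model}

A seller faces users $\mathcal N=\{1,\dots,n\}$. The game has the three stages of \cite{LDH}.
\begin{itemize}
\item \textbf{Stage I:} Each user $i$ privately chooses an activity level $x_i\in[0,1]$.
\item \textbf{Stage II:} Independently across users, the seller learns the valuation $v_i$ with probability $\delta_ix_i^\alpha$, where $\delta_i,\alpha\in(0,1)$. She does not observe $x_i$. She charges $p_i=v_i$ if user $i$ is profiled and a uniform price $p_i=p_0^i$ otherwise.
\item \textbf{Stage III:} User $i$ buys if and only if $v_i\ge p_i$.
\end{itemize}

\subsection{Users' Model}

User $i$ privately knows his valuation $v_i\sim F_i$ and a preference weight $\theta_i>0$. All these variables are independent. Each $F_i$ is an atomless distribution on $[0,\infty)$ with finite mean. The user's payoff is
\begin{equation}
\theta_ix_i\,h_i\Big(\sum_{j\ne i}g_{ij}x_j\Big)+(v_i-p_i)^+ ,
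\end{equation}
where $z^+=\max\{z,0\}$. The link weights $g_{ij}\ge0$ are public and need not be symmetric. The function $h_i$ is continuous, nondecreasing, and concave, with $h_i(0)>0$. We say that preferences are \emph{known} if $\theta_i\equiv1$. This allows public differences between users, which can be absorbed into $h_i$.

\subsection{Seller's Model}

The seller maximizes expected revenue and may randomize. Users do not see her prices before Stage~I. We consider both pricing regimes of \cite{LDH}. Under \emph{position-dependent pricing}, which is used there for partially connected networks, she chooses each $p_0^i$ freely. Under \emph{common pricing}, she chooses one price $p_0$ for all non-profiled users. As in \cite{LDH}, this price does not depend on which users were profiled.

For a distribution $F$, write
\[
S=1-F,\qquad R(p)=pS(p),\qquad \bar v=\sup\{v:F(v)<1\}\in(0,\infty].
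\]
The revenue curve $R$ is continuous and tends to zero at infinity. Let $\hat p\in(0,\bar v)$ be its largest maximizer, the \emph{monopoly price}. Note that $F(t)>0$ for $t>\hat p$, since otherwise $R(t)=t>R(\hat p)$.

\subsection{Dynamic Bayesian Game Formulation}

An \emph{instance} specifies all the data above. It is \emph{symmetric} if $g_{ij}=1$ for all $i\ne j$ and all users have the same $F$, $\delta$, $h$, and preference distribution. The \emph{base model} is the symmetric instance with common pricing, known preferences, and
\[
h(z)=a\ln(z+\omega_0),\qquad a>0,\quad\omega_0>1 .
\]
The main model of \cite{LDH} is the base model with uniform $F$ and $a=1$. Changing $a$ amounts to changing the unit of money.

We call the PBE \emph{essentially unique} if all PBEs prescribe the same activity level to almost every type of every user. The seller's expected revenue is then unique as well. Proposition~\ref{prop:dist}(iii) gives a condition under which her price distribution is also unique.

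\section{Backward and Forward Analysis in Stages I \& II}\label{sec:alternate}

We first derive the seller's objective when users follow thresholds, and then confirm that they do. The last subsection combines the two steps for a single user.

\subsection{Backward Analysis of the Seller's Uniform Pricing}

Suppose that a user is fully active when $v\le t$ and inactive otherwise. He is non-profiled and willing to pay $p$ with probability $(1-\delta)S(p)+\delta S(\max\{p,t\})$. The uniform price $p$ therefore earns
\begin{equation}\label{eq:Pi}
\Pi(p;t)=(1-\delta)R(p)+\delta\min\{R(p),\,pS(t)\}.
\end{equation}
If user $i$ has threshold $t_i(\theta_i)$, let $\Pi_i(p)$ be the expectation of \eqref{eq:Pi} over $\theta_i$, with $F=F_i$ and $\delta=\delta_i$.

\subsection{Forward Analysis of Users' Social Decisions}

Let $q_j$ be the probability that user $j$ is active. With independent $X_j\sim\mathrm{Bernoulli}(q_j)$, define the expected social benefit
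\[
B_i(\bq)=\E\,h_i\Big(\sum_{j\ne i}g_{ij}X_j\Big)>0 .
\]
Let $G_i$ be the distribution of the price that user $i$ receives when he is not profiled.

\begin{lemma}\label{lem:system}
In every PBE, user $i$ chooses $x_i=1$ if $v_i<t_i(\theta_i)$ and $x_i=0$ if $v_i>t_i(\theta_i)$, where
\begin{equation}\label{eq:user}
\int (t_i(\theta)-p)^+\,dG_i(p)=\frac{\theta B_i(\bq)}{\delta_i},\qquad q_i=\E\,F_i(t_i(\theta_i)).
\end{equation}
Under position-dependent pricing, $G_i$ is supported on $\arg\max\Pi_i$. Under common pricing, all $G_i$ coincide and are supported on $\arg\max\sum_j\Pi_j$. Conversely, every solution of these conditions gives a PBE.
\end{lemma}

We allow thresholds above $\bar v$, which mean that the user is always active. The next lemma links the two pricing regimes.

\begin{lemma}\label{lem:sym}
In a symmetric instance, the solutions in Lemma~\ref{lem:system} under common pricing are exactly the symmetric solutions under position-dependent pricing.
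\end{lemma}

These conditions always have a solution.

\begin{theorem}\label{thm:exist}
Every instance has a PBE under each pricing regime.
\end{theorem}

\subsection{The Game Between the Seller and One User}

Consider one user with known preference and a fixed social benefit $b>0$. Let $P_\delta(t)=\arg\max_p\Pi(p;t)$, and define
\[
C_\delta(t)=\Big\{\int(t-p)^+dG(p):\ G\text{ is a distribution on }P_\delta(t)\Big\}.
\]
This compact interval contains the surpluses that the marginal user can expect from hiding when the seller responds optimally. By Lemma~\ref{lem:system}, $t$ is an equilibrium threshold if and only if $b/\delta\in C_\delta(t)$.

We call $F$ \emph{$\delta$-monotone} if
\begin{equation}\label{eq:mono}
\frac{c}{F(t)}\le\frac{c'}{F(t')}\quad\text{whenever } c\in C_\delta(t),\ c'\in C_\delta(t'),\ \text{and } 0<F(t)<F(t').
\end{equation}
In words, raising the activity probability by some factor requires raising the social benefit by at least that factor. To express this property through $F$ alone, define
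\begin{equation}
\sigma(t)=\sup_{\hat p\le p<t}\frac{R(p)-R(t)}{(t-p)S(t)}\in(0,\infty],\qquad \hat p<t<\bar v .
\end{equation}
Thus $1+\sigma(t)$ is the largest arc elasticity of demand, $\frac{(S(p)-S(t))/S(t)}{(t-p)/p}$, over price cuts from $t$ to $p\ge\hat p$. We use three conditions.
\begin{itemize}
\item[] \textbf{(A1)} $\sigma$ is strictly increasing on $(\hat p,\bar v)$.
\item[] \textbf{(A2)} $F(t)/(t-\hat p)$ is nonincreasing on $(\hat p,\infty)$.
\item[] \textbf{(A3)} $R$ is concave on $[\hat p,\bar v)$.
\end{itemize}
Condition (A1) is weaker than strict regularity in the sense of Myerson \cite{Myerson}, and it also follows from (A3) (see Proposition~\ref{prop:dist}). Condition (A2) limits how tightly valuations can cluster above the monopoly price.

\begin{proposition}\label{prop:mono}
$F$ is $\delta$-monotone for every $\delta\in(0,1)$ if and only if it satisfies (A1) and (A2).
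\end{proposition}

The two conditions exclude different sources of multiplicity. Without (A1), expecting a higher threshold can make the seller jump to a much higher price, which justifies that threshold. Without (A2), a cluster of users can be active together or silent together.

\section{Analysis of PBE}\label{sec:pbe}

We now state the main result.

\begin{theorem}\label{thm:main}
For any atomless distribution $F$ on $[0,\infty)$ with finite mean, the following are equivalent.
\begin{itemize}
\item[(i)] $F$ satisfies (A1) and (A2).
\item[(ii)] Under position-dependent pricing, every instance with known preferences and valuation distribution $F$ has an essentially unique PBE.
\item[(iii)] The base model with distribution $F$ has an essentially unique PBE for all $n$, $\delta$, $a$, and $\omega_0$.
\item[(iv)] Statement (iii) holds for $n=2$.
\end{itemize}
The conclusion of (ii) also holds when users have different distributions $F_i$, each satisfying (A1) and (A2).
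\end{theorem}

The equivalence of (ii) and (iv) shows that two identical users are already the hardest case. The proof also applies to a fixed accuracy: if all $\delta_i=\delta$, then (ii), (iii), and (iv) are each equivalent to $\delta$-monotonicity.

The next proposition describes the equilibrium and how to compute it. Let $\Psi_i(b)$ be the equilibrium activity probability in the one-user game with benefit $b$, and let
\[
\eta=\min_i\frac{h_i(0)}{h_i(\sum_{j\ne i}g_{ij})}\in(0,1].
\]

\begin{proposition}\label{prop:structure}
Suppose that preferences are known, pricing is position-dependent, and each $F_i$ satisfies (A1) and (A2). Then each $\Psi_i$ is well defined. From any $\bq^0\in[0,1]^n$, the iteration $q_i^{k+1}=\Psi_i(B_i(\bq^k))$ converges to the equilibrium vector $\bq^*$, with
\[
\|\bq^k-\bq^*\|_\infty\le(1-\eta)^k .
\]
Writing $b_i=B_i(\bq^*)$, each user $i$ falls into one of two cases.
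\begin{itemize}
\item \textbf{Case I (always active):} If $b_i\ge\delta_i(\bar v_i-\hat p_i)$, then $q_i^*=1$ and the uniform price maximizes $R_i$.
\item \textbf{Case II (partially active):} Otherwise, the threshold satisfies $\hat p_i<t_i<\bar v_i$. The uniform price lies in $[\hat p_i,t_i]$ and has mean $t_i-b_i/\delta_i$.
\end{itemize}
\end{proposition}

For logarithmic benefits on an unweighted graph of maximum degree $d$, we have $\eta=\ln\omega_0/\ln(d+\omega_0)$. The number of iterations thus grows only logarithmically in $d$ and does not otherwise depend on $n$.

\subsection{Impact of Profiling Accuracy}

A central finding of \cite{LDH} is that better profiling raises the uniform price. For uniform valuations, this holds throughout any network.

\begin{corollary}\label{cor:uniform}
In Proposition~\ref{prop:structure}, let all valuations be uniform on $[0,\bar v]$ and let $\delta_i=\delta$. Then prices are deterministic, and
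\begin{equation}\label{eq:uniform}
q_i^*=\min\Big\{1,\frac{\delta\bar v+2(1-\delta)b_i}{\delta(2-\delta)\bar v}\Big\},\qquad
p_0^i=\max\Big\{\frac{\bar v}{2},\frac{\bar v-b_i}{2-\delta}\Big\}.
\end{equation}
Each $p_0^i$ is nondecreasing in $\delta$, and strictly increasing once it exceeds $\bar v/2$.
\end{corollary}

In the base model, \eqref{eq:uniform} recovers \cite[Theorem~2]{LDH}.

\section{Extension to Private Social Preferences}\label{sec:private}

We now let each $\theta_i$ have an arbitrary distribution on $(0,\infty)$. A user's private information is then two-dimensional, and one price must serve many thresholds at once.

\begin{theorem}\label{thm:private}
For any atomless distribution $F$ on $[0,\infty)$ with finite mean, the following are equivalent.
\begin{itemize}
\item[(i)] $F$ satisfies (A2) and (A3).
\item[(ii)] Under each pricing regime, every instance with valuation distribution $F$ has an essentially unique PBE, and it has a PBE with deterministic prices.
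\item[(iii)] These two conclusions hold in the base model with distribution $F$ and $n=2$, for all $\delta$, $a$, and $\omega_0$.
\end{itemize}
Under position-dependent pricing, the conclusion of (ii) also holds for different $F_i$, each satisfying (A2) and (A3).
\end{theorem}

The assumptions of \cite[Proposition~11]{LDH} imply (A2) and (A3). Theorem~\ref{thm:private} thus extends that result to all networks and private preferences, under the weakest possible condition on $F$.

For example, take the setting of \cite[Section~VIII-A]{LDH}: a complete network, uniform valuations, and a preference that equals $\theta^{(k)}>0$ with probability $\gamma_k$. Write $B(q)$ for the benefit when all other users are active with probability $q$. The equilibrium is the unique solution of\footnote{The formula in \cite[Corollary~2]{LDH} weights the type-specific posteriors by the prior probabilities $\gamma_k$. Bayes' rule also reweights the types by their probabilities of being non-profiled, which gives the price stated here.}
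\[
p_0=\frac{(1-\delta q)\bar v}{2(1-\delta)},\qquad
q=\sum_k\gamma_k\min\Big\{1,\frac{p_0+\theta^{(k)}B(q)/\delta}{\bar v}\Big\}.
\]

One might hope that (A1) could replace (A3) if random prices are allowed. This is false.

\begin{proposition}\label{prop:counter}
There is a distribution satisfying (A1) and (A2) for which a single user with two possible preference weights has two PBEs with different activity. The same distribution gives two such PBEs under common pricing with known but unequal preferences.
\end{proposition}

\section{Application to Specific Valuation Distributions}\label{sec:dist}

The conditions are easy to check for the usual families.

\begin{proposition}\label{prop:dist}
\begin{itemize}
\item[(i)] (A1) holds if (A3) holds. It also holds if $F$ has a positive density $f$ on $(\hat p,\bar v)$ and the virtual value $\phi(v)=v-S(v)/f(v)$ is strictly increasing there.
\item[(ii)] (A2) holds if $F$ is concave on $[\hat p,\infty)$. If $F$ has a continuous unimodal density on its support, with mode $m>\hat p$, then (A2) holds if and only if $(m-\hat p)f(m)\le F(m)$.
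\item[(iii)] In Proposition~\ref{prop:structure}, suppose that $R_i$ has a unique maximizer, and that for some $z\in[\hat p_i,\bar v_i]$ it is strictly concave on $[\hat p_i,z]$ and strictly convex on $[z,\bar v_i)$. Then $G_i$ is unique and has at most two points in its support.
\end{itemize}
\end{proposition}

Table~\ref{tab:dist} lists some consequences. Only its first row satisfies the assumptions of \cite{LDH}. Every row has a strictly increasing virtual value. For the Pareto distribution this is a direct computation, and the other densities are log-concave and so have increasing hazard rates \cite{BB}.

\begin{table}[h]
\centering
\caption{The conditions for several valuation distributions}\label{tab:dist}
\begin{tabular}{lcccl}
\toprule
Distribution & (A1) & (A2) & (A3) & Equilibrium with known preferences\\
\midrule
Uniform on $[0,\bar v]$ & yes & yes & yes & unique, deterministic price\\
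$F(v)=v^2$ on $[0,1]$ & yes & yes & yes & unique, deterministic price\\
Exponential & yes & yes & no & unique, price may be random\\
Pareto with finite mean & yes & yes & no & unique, price may be random\\
Truncated normal of \cite{LDH} & yes & yes & no & unique, price may be random\\
$F(v)=v^3$ on $[0,1]$ & yes & no & yes & not unique in some instances\\
\bottomrule
\end{tabular}
\end{table}

\emph{Power distributions.} For $F(v)=v^k$ with $k>1$, we have $\hat p=(k+1)^{-1/k}$, and (A2) reads $k(1-\hat p)\le1$. This holds for $k=2$ and fails for $k=3$, since $4^{-1/3}<2/3$. Hence even a log-concave density with strictly concave revenue does not guarantee uniqueness.

\emph{Exponential distribution.} Take $S(v)=e^{-v}$ in the base model with $a=1$. A deterministic equilibrium price $p$ has threshold $p+c$, where $0<c\le\ln(n-1+\omega_0)/\delta$. The seller's first-order condition gives $p=1+\frac{\delta}{1-\delta}e^{-c}$, and her second-order condition gives $p\le2$. The price must therefore be random whenever $(\frac{\delta}{1-\delta})^\delta>n-1+\omega_0$.

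\emph{The empirical distribution of \cite{LDH}.} This is the normal distribution with $m=57.84$ and standard deviation $s=20.25$, truncated to $[20,100]$. We have $35f(35)/S(35)\approx0.43<1$, so $\hat p>35$. Also $F(m)/f(m)\approx23.8>m-35$, so (A2) holds. The second derivative $R''(v)=f(v)\,[v(v-m)/s^2-2]$ changes sign once, near $69.6$. Thus (A3) fails but Proposition~\ref{prop:dist}(iii) applies. With known preferences and position-dependent pricing, the equilibrium thresholds and price distributions exist and are unique for every network and accuracy.

\section{Conclusion}\label{sec:conclusion}

The profiling game has an equilibrium on every network. With known preferences, conditions (A1) and (A2) describe exactly when users' equilibrium behavior is always unique. With private preferences, (A2) and (A3) describe exactly when it is always unique and compatible with deterministic prices.

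We have not determined the exact condition for uniqueness when preferences are private and prices may be random. By Theorems~\ref{thm:main} and~\ref{thm:private} and Proposition~\ref{prop:counter}, it follows from (A2) and (A3), and it is strictly stronger than (A1) and (A2). Correlated valuations, and common prices that react to the identities of the profiled users, are also left for future work.

\appendices

\section{Proofs for Lemmas \ref{lem:system} and \ref{lem:sym}}

\begin{proof}[Proof for Lemma~\ref{lem:system}]
The profiling results of other users are independent of user $i$'s type and action. Hence the distribution $G_i$ of his price when non-profiled does not depend on either. Let $U_i(v)=\int(v-p)^+dG_i(p)$, and let $b_i>0$ be the expectation of $h_i(\sum_jg_{ij}x_j)$. Type $(v,\theta)$ obtains
\[
\theta b_ix+(1-\delta_ix^\alpha)U_i(v)
\]
from activity $x$. This is strictly increasing in $x$ if $U_i(v)=0$, and strictly convex in $x$ otherwise. Every optimal $x$ is therefore $0$ or $1$, and $x=1$ is optimal exactly when $\delta_iU_i(v)\le\theta b_i$. The function $U_i$ is continuous, vanishes at $0$, is unbounded, and is strictly increasing where it is positive. So there is a unique threshold. The indifferent types have probability zero, which gives $b_i=B_i(\bq)$ and \eqref{eq:user}.

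Each user is non-profiled with probability at least $1-\delta_i>0$, so Bayes' rule determines the belief about him. By independence, this belief does not depend on the other users' results. The posterior revenue from price $p$ is a positive constant times $\Pi_i(p)$. This gives the optimality condition under position-dependent pricing, and summing the $\Pi_i$ gives the condition under common pricing. Conversely, given a solution, let the seller draw her prices from the $G_i$ and hold these beliefs. The same computations show that nobody gains by deviating.
\end{proof}

\begin{proof}[Proof for Lemma~\ref{lem:sym}]
Under common pricing, \eqref{eq:user} gives $q_i=\Phi(B_i(\bq))$ for a single nondecreasing function $\Phi$. Let $Z$ count the active users other than $i$ and $j$. Then
\[
B_i(\bq)-B_j(\bq)=(q_j-q_i)\,\E[h(Z+1)-h(Z)].
\]
So $q_i>q_j$ would imply $B_i(\bq)\le B_j(\bq)$ and thus $q_i\le q_j$. Hence all users have the same $q_i$, the same thresholds, and the same $\Pi_i$. When the $\Pi_i$ are equal, the two optimality conditions coincide. This proves both inclusions.
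\end{proof}

\section{Proof for Theorem \ref{thm:exist}}\label{app:exist}

We have $(1-\delta_i)R_i\le\Pi_i\le R_i$ and $R_i(p)\to0$. Hence there is a number $\bar p$, independent of the thresholds, such that all maximizers of each $\Pi_i$ and of $\sum_i\Pi_i$ lie in $[0,\bar p]$. Let $\mathcal D$ be the set of distributions on $[0,\bar p]$ with the weak topology. It is compact and convex.

Given $(G_1,\dots,G_n,\bq)\in\mathcal D^n\times[0,1]^n$, define the thresholds by the first equation in \eqref{eq:user}. The number $t_i(\theta)$ is the unique root of a jointly continuous equation and lies in $[0,\bar p+\theta B_i(\bq)/\delta_i]$. It is therefore continuous in $(G_i,\bq)$. By dominated convergence, $q_i'=\E F_i(t_i(\theta_i))$ is continuous in $(G_i,\bq)$, and $\Pi_i(p)$ is jointly continuous in $(p,G_i,\bq)$.

Map the given point to the set of all $(G_1',\dots,G_n',\bq')$ with each $G_i'$ supported on $\arg\max\Pi_i$. This correspondence has a closed graph and nonempty convex values. Glicksberg's theorem \cite{Glick} states that such a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point. By Lemma~\ref{lem:system}, a fixed point is a PBE. For common pricing, use one distribution $G$ and the objective $\sum_i\Pi_i$. \qed

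\section{Proof for Proposition \ref{prop:mono}}

Write $\kappa=\delta/(1-\delta)$, which ranges over $(0,\infty)$.

\subsection{Step I: Preliminary Facts}

From \eqref{eq:Pi}, $\Pi(p;t)=R(p)$ for $p\ge t$. For $p<t<\bar v$,
\begin{equation}\label{eq:cut}
\Pi(p;t)-\Pi(t;t)=(1-\delta)(t-p)S(t)\Big[\frac{R(p)-R(t)}{(t-p)S(t)}-\kappa\Big].
\end{equation}
For $x\le y\le t\le t'$,
\begin{equation}\label{eq:diff}
\Pi(y;t)-\Pi(x;t)=\Pi(y;t')-\Pi(x;t')+\delta(y-x)\big(S(t)-S(t')\big).
\end{equation}

\begin{lemma}\label{lem:range}
If $t\le\hat p$, then $C_\delta(t)=\{0\}$. If $\hat p<t<\bar v$, then $P_\delta(t)\subset[\hat p,\infty)$. If $t\ge\bar v$, then $P_\delta(t)=\arg\max R$.
\end{lemma}

\begin{proof}
If $t\le\hat p$, every $p<t$ satisfies $pS(t)<R(t)\le R(\hat p)$, so $\Pi(p;t)<R(\hat p)=\Pi(\hat p;t)$. If $\hat p<t<\bar v$, every $p<\hat p$ satisfies $R(p)\le R(\hat p)$ and $pS(t)<\hat pS(t)$, so again $\Pi(p;t)<\Pi(\hat p;t)$. If $t\ge\bar v$, then $\Pi(\cdot;t)=(1-\delta)R$.
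\end{proof}

\begin{lemma}\label{lem:bump}
If $R$ is not strictly decreasing on $[\hat p,\bar v)$, then there are $\hat p<s<y<\bar v$ with $R(s)=R(y)=\max_{x\ge s}R(x)$, $F(s)<F(y)$, and $\sigma(y)<\sigma(s)$.
\end{lemma}

\begin{proof}
Take $\hat p\le u<u'<\bar v$ with $R(u)\le R(u')$. Since $\hat p$ is the largest maximizer, $u>\hat p$. Let $y$ be the largest maximizer of $R$ on $[u,\infty)$. Then $u<y<\bar v$ and $0<R(y)<R(\hat p)$. Let $s$ be the least number in $[\hat p,u]$ such that $R\le R(y)$ on $[s,\infty)$. By continuity, $s>\hat p$ and $R(s)=R(y)$. The equality $sS(s)=yS(y)$ gives $F(s)<F(y)$.

Prices $p\in[s,y)$ contribute nonpositive ratios to $\sigma(y)$. For $p\in[\hat p,s)$, the ratios defining $\sigma(y)$ and $\sigma(s)$ have the same numerator. Their denominators are $R(s)(1-p/y)$ and $R(s)(1-p/s)$, respectively. The first is bounded away from zero, so $\sigma(y)<\infty$. Also,
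\[
\frac{1-p/s}{1-p/y}\le\frac{1-\hat p/s}{1-\hat p/y}<1 .
\]
Since $\sigma(s)>0$, it follows that $\sigma(y)<\sigma(s)$.
\end{proof}

In particular, (A1) implies that $R$ is strictly decreasing on $[\hat p,\bar v)$. Whenever $R$ has this property, $F$ is strictly increasing on $[\hat p,\bar v)$, and
\begin{equation}\label{eq:range}
P_\delta(t)\subset[\hat p,t]\qquad\text{for }\hat p<t<\bar v .
\end{equation}

\subsection{Step II: Sufficiency}

Assume (A1) and (A2), and take $t,t',c,c'$ as in \eqref{eq:mono}. We may assume $c>0$. Then $\hat p<t<\bar v$ and $t<t'$. Let $p=\min P_\delta(t)$, so that $\hat p\le p<t$ and $c\le t-p$.

We claim that every $p'\in P_\delta(t')$ satisfies $p'\le p$. If $t'\ge\bar v$, then $p'\le\hat p$ by Lemma~\ref{lem:range}. Otherwise $p'\le t'$ by \eqref{eq:range}, and we exclude two cases.
\begin{itemize}
\item Suppose $p<p'\le t$. Then \eqref{eq:diff} and the optimality of $p'$ give $\Pi(p';t)>\Pi(p;t)$, contradicting the optimality of $p$.
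\item Suppose $t<p'\le t'$. Apply \eqref{eq:diff} with thresholds $p'$ and $t'$. It gives $\Pi(p';p')\ge\Pi(x;p')$ for all $x<p'$, so $\sigma(p')\le\kappa$ by \eqref{eq:cut}. But $\Pi(p;t)\ge\Pi(t;t)$ gives $\sigma(t)\ge\kappa$. This contradicts (A1).
\end{itemize}
The claim gives $c'\ge t'-p$. Using (A2), $p\ge\hat p$, and $F(t')>F(t)$, we obtain
\[
\frac{c'}{F(t')}\ge\frac{t'-\hat p}{F(t')}-\frac{p-\hat p}{F(t')}\ge\frac{t-\hat p}{F(t)}-\frac{p-\hat p}{F(t)}\ge\frac{c}{F(t)} .
\]

\subsection{Step III: Necessity}

Assume that $F$ is $\delta$-monotone for all $\delta$. Then no $\delta$, $s$, and $y$ satisfy
\begin{equation}\label{eq:bad}
0<F(s)<F(y),\qquad\max C_\delta(s)>0,\qquad 0\in C_\delta(y).
\end{equation}

\emph{$R$ is strictly decreasing on $[\hat p,\bar v)$.} Otherwise, take $s,y$ from Lemma~\ref{lem:bump} and choose $\kappa\in(\sigma(y),\sigma(s))$. At threshold $s$, by \eqref{eq:cut}, some price below $s$ earns more than $R(s)$, and hence more than every price at or above $s$. At threshold $y$, every price in $[\hat p,y)$ earns less than $y$ does, so $C_\delta(y)=\{0\}$. This gives \eqref{eq:bad}.

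\emph{$\sigma$ is nondecreasing and finite.} Since $R$ is strictly decreasing, the same argument now applies to any $s<y$ in $(\hat p,\bar v)$ with $\sigma(s)>\sigma(y)$. So $\sigma$ is nondecreasing. It is finite wherever $F$ is differentiable, which is almost everywhere. By monotonicity it is finite on all of $(\hat p,\bar v)$.

\emph{$\sigma$ is strictly increasing.} Suppose that $\sigma$ is constant on some $[s,y]$ with $s<y$, and choose $\kappa$ equal to this constant. By \eqref{eq:cut} and \eqref{eq:range}, $t\in P_\delta(t)$ for all $t\in[s,y]$. In particular, $0\in C_\delta(y)$. If the supremum defining $\sigma(t)$ were attained at some $p$ for some $t\in[s,y)$, then $p\in P_\delta(t)$, and the pair $(t,y)$ would satisfy \eqref{eq:bad}. So for each such $t$ the supremum is approached only as $p\uparrow t$. Hence $-R'(t)=\kappa S(t)$ wherever $R$ is differentiable in $(s,y)$. Moreover, $R$ is Lipschitz on $[s,y]$, since $0\le R(p)-R(t)\le\kappa(t-p)$ for $p<t$ in this interval. Therefore
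\[
R(s)-R(y)=\kappa\int_s^yS(t)\,dt>\kappa(y-s)S(y),
\]
contradicting $\sigma(y)=\kappa$. This proves (A1).

\emph{(A2) holds.} Fix $t\in(\hat p,\bar v)$. Each $p\in P_\delta(t)$ lies in $[\hat p,t]$, and comparing it with $\hat p$ gives $R(\hat p)-R(p)\le\kappa t$. Thus $P_\delta(t)$ shrinks to $\{\hat p\}$ and $C_\delta(t)$ shrinks to $\{t-\hat p\}$ as $\delta\downarrow0$. Taking this limit in \eqref{eq:mono} shows that $(t-\hat p)/F(t)$ is nondecreasing on $(\hat p,\bar v)$. This extends to $(\hat p,\infty)$, because $F$ is continuous and equals $1$ beyond $\bar v$. \qed

\section{Proofs for Theorem \ref{thm:main} and Proposition \ref{prop:structure}}\label{app:main}

\subsection{Step I: Coupling Through the Network}

For $\lambda\in[0,1]$, let $\Lambda(\lambda)=1-(1-\eta)(1-\lambda)$, so that $\lambda\le\Lambda(\lambda)\le1$. Vector inequalities are coordinatewise.

\begin{lemma}\label{lem:thin}
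If $\bq\ge\lambda\bq'$, then $B_i(\bq)\ge\Lambda(\lambda)B_i(\bq')$ for all $i$.
\end{lemma}

\begin{proof}
Since $B_i$ is nondecreasing, we may take $\bq=\lambda\bq'$. Let $X_j\sim\mathrm{Bernoulli}(q_j')$ and $Y_j\sim\mathrm{Bernoulli}(\lambda)$ be independent. Set $Z'=\sum_jg_{ij}X_j$ and $Z=\sum_jg_{ij}X_jY_j\in[0,Z']$. If $Z'>0$, concavity gives
\[
h_i(Z)\ge h_i(0)+\frac{Z}{Z'}\big(h_i(Z')-h_i(0)\big).
\]
Since $\E[Z\mid X]=\lambda Z'$, we get $\E[h_i(Z)\mid X]\ge\lambda h_i(Z')+(1-\lambda)h_i(0)$, which also holds if $Z'=0$. Now take expectations and use $h_i(0)\ge\eta B_i(\bq')$.
\end{proof}

The next lemma allows private preferences.

\begin{lemma}\label{lem:contract}
Suppose that for each user, any two equilibria of his one-user game, with benefits $b,b'>0$ and activity probabilities $q,q'$, satisfy
\begin{equation}\label{eq:local}
q\ge\min\{1,b/b'\}\,q' .
\end{equation}
Then each $\Psi_i$ is well defined, all PBEs under position-dependent pricing have the same vector $\bq^*$, and the error bound of Proposition~\ref{prop:structure} holds.
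\end{lemma}

\begin{proof}
The one-user game has an equilibrium by Theorem~\ref{thm:exist} with $h\equiv b$. Its activity probability is unique by \eqref{eq:local} with $b=b'$. By Lemma~\ref{lem:system}, the equilibrium vectors are the fixed points of $T(\bq)=(\Psi_i(B_i(\bq)))_i$, and one exists by Theorem~\ref{thm:exist}.

Lemma~\ref{lem:thin} and \eqref{eq:local} show that $\bq\ge\lambda\bq'$ implies $T(\bq)\ge\Lambda(\lambda)T(\bq')$. Starting from $\lambda=0$, we obtain
\[
T^k(\bq)\ge\big(1-(1-\eta)^k\big)T^k(\bq')
\]
for all $\bq,\bq'\in[0,1]^n$. Exchanging $\bq$ and $\bq'$ gives $\|T^k(\bq)-T^k(\bq')\|_\infty\le(1-\eta)^k$. Both claims follow.
\end{proof}

\subsection{Step II: Uniqueness}

Assume that each $F_i$ satisfies (A1) and (A2). By Proposition~\ref{prop:mono}, $F_i$ is $\delta_i$-monotone. In a one-user equilibrium we have $b/\delta\in C_\delta(t)$, so $t>\hat p$ and $q=F(t)>0$. If $q\ge q'$, then \eqref{eq:local} is trivial. If $q<q'$, then \eqref{eq:mono} gives $b/q\le b'/q'$, which implies \eqref{eq:local}. So Lemma~\ref{lem:contract} applies.

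With known preferences, $q_i=F_i(t_i)$ determines the set of active types up to a null set. This proves that (i) implies (ii), as well as the last sentence of the theorem. Statement (ii) implies (iii) by Lemma~\ref{lem:sym}, and (iii) includes (iv).

It remains to verify the two cases of Proposition~\ref{prop:structure}. Drop the index $i$. If $b\ge\delta(\bar v-\hat p)$, then price $\hat p$ and threshold $\hat p+b/\delta$ form a one-user equilibrium, so $q^*=1$. Conversely, if $q^*=1$, then all equilibrium prices maximize $R$ and are at most $\hat p$. Equation \eqref{eq:user} then gives $b/\delta\ge\bar v-\hat p$. In Case~II we therefore have $\hat p<t<\bar v$, and the remaining claims follow from \eqref{eq:range} and \eqref{eq:user}.

\subsection{Step III: Multiplicity with Two Users}

In the base model with $n=2$, a user whose neighbor is active with probability $q$ has benefit
\[
B(q)=a\ln\omega_0+aq\ln(1+1/\omega_0).
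\]
As $\omega_0$ ranges over $(1,\infty)$, the ratio $\ln\omega_0/\ln(1+1/\omega_0)$ takes every positive value. So for any $\delta$ and any $\beta_0,\beta_1>0$, we can choose $a$ and $\omega_0$ such that $B(q)/\delta=\beta_0+\beta_1q$. By Lemma~\ref{lem:sym}, $s$ is then an equilibrium threshold if and only if
\begin{equation}\label{eq:two}
\ell(s):=\beta_0+\beta_1F(s)\in C_\delta(s).
\end{equation}

Suppose that (i) fails. By Proposition~\ref{prop:mono}, there are $\delta$, $c\in C_\delta(t)$, and $c'\in C_\delta(t')$ with $0<F(t)<F(t')$ and $c/F(t)>c'/F(t')$. Choose $\beta_1$ strictly between these two ratios, and choose $\beta_0>0$ so small that $\ell(t)<c$. We also have $\ell(t')>c'$.

The maximizers of $\Pi(\cdot;s)$ lie in $[0,\bar p]$, as in Appendix~\ref{app:exist}, and $\Pi$ is continuous. So $C_\delta$ is locally bounded and has a closed graph. The sets
\[
\{s:\ell(s)\ge\min C_\delta(s)\}\quad\text{and}\quad\{s:\ell(s)\le\max C_\delta(s)\}
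\]
are therefore closed, and they cover $[0,\infty)$. The first contains $0$ and $t'$. The second contains $t$ and all large $s$, since $\min C_\delta(s)\ge s-\bar p$. By connectedness, the two sets meet in $[0,t]$ and also in $[t',\infty)$. Each common point solves \eqref{eq:two}, because $C_\delta(s)$ is an interval. We obtain one PBE with activity probability at most $F(t)$ and another with activity probability at least $F(t')$. Hence (iv) fails. \qed

\section{Proof for Corollary \ref{cor:uniform}}

Rescale money so that $\bar v=1$. The function $\Pi(\cdot;t)$ is strictly concave on $[0,1]$, so the price is deterministic. It lies below the threshold, and the first-order condition gives $p=(1-\delta q)/(2(1-\delta))$. Combining this with $q=\min\{1,p+b/\delta\}$ yields \eqref{eq:uniform}. Both $q<1$ and $p>1/2$ are equivalent to $b<\delta/2$.

Let $\delta'=\delta+\epsilon$ with $\epsilon>0$, and use primes for the equilibrium at $\delta'$. Let $\lambda=\min_iq_i/q_i'$, attained at user $i$. If $\lambda<1$, then $q_i<1$, and $b_i\ge\lambda b_i'$ by Lemma~\ref{lem:thin}. By \eqref{eq:uniform},
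\[
(2-\delta)q_i=1+\frac{2(1-\delta)}{\delta}b_i\ge1+\lambda\frac{2(1-\delta')}{\delta'}b_i'\ge1-\lambda+(2-\delta')q_i .
\]
Thus $1-\lambda\le\epsilon q_i\le\epsilon\lambda$. So $\lambda\ge1/(1+\epsilon)$ in all cases, and Lemma~\ref{lem:thin} gives $b_j'\le(1+\epsilon)b_j$ for every $j$.

If $p_0^j=1/2$, the price cannot fall. Otherwise $b_j<\delta/2$, so $(3-\delta)b_j<1$. The last inequality is equivalent to
\[
\frac{1-(1+\epsilon)b_j}{2-\delta-\epsilon}>\frac{1-b_j}{2-\delta}=p_0^j ,
\]
and the left-hand side is a lower bound on the price at $\delta'$. \qed

\section{Proof for Theorem \ref{thm:private}}

Under (A3), $R$ is strictly decreasing on $[\hat p,\bar v)$ and $\bar v<\infty$. Hence $F$ is strictly increasing on $[\hat p,\bar v]$. Condition (A2) implies
\begin{equation}\label{eq:star}
F(p+\lambda z)\ge\lambda F(p+z)\qquad\text{for }p\ge\hat p,\ z>0,\ \lambda\in(0,1].
\end{equation}
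Indeed, $F(t)/(t-p)$ is the product of the positive nonincreasing functions $F(t)/(t-\hat p)$ and $(t-\hat p)/(t-p)$ on $t>p$.

\subsection{Step I: Reduction to Deterministic Prices}

Let $I$ be the set of users who share a uniform price, so $I=\{i\}$ or $I=\mathcal N$. These users have the same distribution $F$. Given an equilibrium, put $b_i=B_i(\bq)$ and
\[
w=\sum_{i\in I}(1-\delta_i),\qquad M=\sum_{i\in I}\delta_i(1-q_i),\qquad L(x)=wR(x)+Mx .
\]
The seller's objective $\Pi_I=\sum_{i\in I}\Pi_i$ satisfies
\begin{equation}\label{eq:gap}
L(x)-\Pi_I(x)=\sum_{i\in I}\delta_i\,x\,\E\big(S(t_i(\theta_i))-S(x)\big)^+\ge0 .
\end{equation}

\begin{lemma}\label{lem:pure}
Under (A3), the equilibrium price distribution can be replaced by a deterministic price $p$ that maximizes $L$ on $[\hat p,\bar v]$, without changing the activity of almost any type. The result is again an equilibrium, and $q_i=\E F(p+\theta_ib_i/\delta_i)$.
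\end{lemma}

\begin{proof}
If $M=0$, then almost all types are active and $\Pi_I=wR$. All equilibrium prices are then at most $\hat p$. Replacing them by $\hat p$ can only raise the thresholds, so $p=\hat p$ works.

Let $M>0$, and let $p_1<\bar v$ be the lowest price in the support. By \eqref{eq:user}, all thresholds exceed $p_1$. So $\Pi_I=L$ on $[0,p_1]$. If $p_1<\hat p$, then every $t>p_1$ with $S(t)>0$ satisfies $p_1S(t)<\min\{R(\hat p),\hat pS(t)\}$. Such thresholds have positive probability, so $\hat p$ would earn strictly more than $p_1$. Hence $p_1\ge\hat p$.

For $x>p_1$, the gap in \eqref{eq:gap} is at most
\[
x\big(S(p_1)-S(x)\big)\sum_{i\in I}\Pr[t_i(\theta_i)<x].
\]
By (A3), $S$ has a finite right derivative at $p_1$, and the probabilities tend to zero as $x\downarrow p_1$. The gap is thus $o(x-p_1)$. Since $p_1$ maximizes $\Pi_I$, the right derivative of $L$ at $p_1$ is nonpositive. As $L$ is concave and agrees with $\Pi_I$ on $[\hat p,p_1]$, the price $p_1$ maximizes $L$ on $[\hat p,\bar v]$.

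Every price $x$ in the support now satisfies $L(p_1)=\Pi_I(x)\le L(x)\le L(p_1)$. So $x$ maximizes $L$, and the gap \eqref{eq:gap} vanishes at $x$. Since $S$ is strictly decreasing on $[\hat p,\bar v]$, almost every threshold is at least the highest price in the support. Let $p$ be the mean price. Then \eqref{eq:user} becomes $t_i(\theta)=p+\theta b_i/\delta_i$ for almost every $\theta$. By concavity, $p$ maximizes $L$, and $\Pi_I(p)=L(p)$. So $p$ is optimal and induces the same thresholds.
\end{proof}

If $p$ and $p'$ maximize $wR(x)+Mx$ and $wR(x)+M'x$ on $[\hat p,\bar v]$, then adding the two optimality inequalities gives
\begin{equation}\label{eq:reveal}
(M-M')(p-p')\ge0 .
\end{equation}

\subsection{Step II: Uniqueness}

Assume (A2) and (A3). By Theorem~\ref{thm:exist} and Lemma~\ref{lem:pure}, a PBE with deterministic prices exists, and it suffices to compare such PBEs.

\emph{Position-dependent pricing.} Take two one-user equilibria $(b,p,q)$ and $(b',p',q')$ with $q<q'$. Then $M>M'$, so $p\ge p'$ by \eqref{eq:reveal}. By \eqref{eq:star},
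\[
q\ge\E F(p'+\theta b/\delta)\ge\min\{1,b/b'\}\,q' .
\]
Thus \eqref{eq:local} holds, and Lemma~\ref{lem:contract} shows that $\bq$ is unique.

\emph{Common pricing.} Take two equilibria $(p,\bq)$ and $(p',\bq')$ with $p\ge p'$. If $\bq\ge\lambda\bq'$, then Lemma~\ref{lem:thin} and \eqref{eq:star} give $\bq\ge\Lambda(\lambda)\bq'$. Iterating from $\lambda=0$ yields $\bq\ge\bq'$. If $\bq\ne\bq'$, then $M<M'$, so \eqref{eq:reveal} forces $p=p'$. The same argument with the roles exchanged then gives $\bq'\ge\bq$, a contradiction.

In both regimes, $\bq$ determines each $b_i$. If $q_i<1$, it also determines user $i$'s price and thresholds, because $\E F(p+\theta_ib_i/\delta_i)$ is strictly increasing in $p\ge\hat p$ as long as it is below $1$. If $q_i=1$, almost all his types are active. So the PBE is essentially unique. This proves that (i) implies (ii), as well as the last sentence of the theorem. Statement (ii) includes (iii).

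\subsection{Step III: Necessity}

Assume (iii). Theorem~\ref{thm:main} gives (A1) and (A2), so $R$ is strictly decreasing on $[\hat p,\bar v)$. Suppose that (A3) fails. Then $R$ is not concave on $[\hat p,t]$ for some $t<\bar v$. Its least concave majorant on this interval has an affine piece on some $[y_1,y_2]$ that touches $R$ at both endpoints and lies strictly above $R$ in between. Let $-\beta<0$ be its slope.

Choose $\delta$ with $\delta S(t)/(1-\delta)=\beta$. Then $\Pi(p;t)=(1-\delta)(R(p)+\beta p)$ on $[\hat p,t]$. By \eqref{eq:range}, both $y_1$ and $y_2$ belong to $P_\delta(t)$, while their midpoint $y$ does not. The number $c=t-y>0$ belongs to $C_\delta(t)$.

Take the two-user instance of \eqref{eq:two} with $\beta_0=c/2$ and $\beta_1=c/(2F(t))$. It has a PBE with threshold $t$. By essential uniqueness and the strict monotonicity of $F$ near $t$, every PBE has this threshold. A deterministic price would then equal $t-c=y$, which is not optimal. This contradicts (iii). \qed

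\section{Proof for Proposition \ref{prop:counter}}

Define $F$ through $r(p)=22R(p)$ and $s(p)=r(p)/p=22S(p)$, where
\[
r(p)=\begin{cases}11p(2-p), & 0\le p\le1,\\ 9+2/p, & 1\le p\le2,\\ 12-p, & 2\le p\le12.\end{cases}
\]
The function $s$ decreases continuously from $22$ to $0$, so $F$ is an atomless distribution with $\bar v=12$ and $\hat p=1$. Note that $r(p)\le12-p$ on $[1,12]$.

We have $\sigma(t)=2/r(t)$ on $(1,2]$ and $\sigma(t)=1/s(t)$ on $[2,12)$, so (A1) holds. For $t>1$, the density is at most $13/(22t^2)$. Hence $(t-1)f(t)\le13/88<1/2\le F(t)$, and (A2) holds.

Take one user with $h\equiv1$ and $\delta=20/53$. Let $\theta=\delta/10$ with probability $7/40$ and $\theta=4\delta$ with probability $33/40$. If he expects price $p$, his thresholds are $p+0.1$ and $p+4$. The seller's objective, multiplied by $22/(1-\delta)$, is
\[
V(x)=r(x)+\tfrac{7}{66}\min\{r(x),\,x\,s(p+0.1)\}+\tfrac12\min\{r(x),\,x\,s(p+4)\}.
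\]
It is increasing on $[0,1]$.
\begin{itemize}
\item For $p=2$, we have $s(2.1)=33/7$ and $s(6)=1$. So $V(x)\le r(x)+x\le12$ on $[1,12]$, with equality at $x=2$.
\item For $p=1$, we have $s(1.1)=1190/121$ and $s(5)=7/5$. The function $V$ is convex on $[1,1.1]$, convex on $[1.1,2]$, and decreasing on $[2,12]$. Moreover, $V(1)>12.74$, $V(1.1)<12.74$, and $V(2)<12.47$.
\end{itemize}
Thus both $p=1$ and $p=2$ are equilibrium prices, and they induce different activity.

For the second claim, take $40$ users without links under common pricing. Let seven have $h_i\equiv\delta/10$ and the other $33$ have $h_i\equiv4\delta$. The seller's objective is again a positive multiple of $V$. \qed

\section{Proof for Proposition \ref{prop:dist}}

(i) Under (A3), $\sigma(t)=-R'_-(t)/S(t)$, where $R'_-$ is the left derivative. The numerator is positive and nondecreasing, and the denominator is strictly decreasing. So (A1) holds.

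Now let $\phi$ be strictly increasing, and let $\bar\phi(p,t)$ be its average over $[p,t]$ under $F$. Since $R'=-\phi f$, we have
\[
\frac{\bar\phi(p,t)}{p}=\frac{R(p)-R(t)}{R(p)-R(t)+(t-p)S(t)}<1 .
\]
Hence $\sigma=\rho/(1-\rho)$, where $\rho(t)=\sup_{\hat p\le p<t}\bar\phi(p,t)/p\le1$. For $\hat p\le p<t<t'<\bar v$,
\begin{align*}
\bar\phi(p,t')-\bar\phi(p,t)&=\frac{F(t')-F(t)}{F(t')-F(p)}\big(\bar\phi(t,t')-\bar\phi(p,t)\big)\\
&\ge\big(F(t')-F(t)\big)\big(\bar\phi(t,t')-\phi(t)\big).
\end{align*}
The last expression is positive and does not depend on $p$. So $\rho$ is strictly increasing, and in particular it is below $1$. Therefore $\sigma$ is strictly increasing.

(ii) Write
\[
\frac{F(t)}{t-\hat p}=\frac{F(t)-F(\hat p)}{t-\hat p}+\frac{F(\hat p)}{t-\hat p}.
\]
Both terms are nonincreasing if $F$ is concave on $[\hat p,\infty)$. With a continuous density, (A2) is equivalent to $u(t):=F(t)-(t-\hat p)f(t)\ge0$ on $(\hat p,\bar v)$. For $\hat p<t<t'$,
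\[
u(t')-u(t)=\int_t^{t'}\big(f(v)-f(t')\big)\,dv+(t-\hat p)\big(f(t)-f(t')\big).
\]
So $u$ is nonincreasing up to the mode and nondecreasing afterwards. Its minimum is $u(m)$.

(iii) In Case~I of Proposition~\ref{prop:structure}, the price is the unique maximizer of $R_i$. In Case~II, the threshold $t$ and the mean price are unique, and the price lies in $[\hat p_i,t]$. On this interval, $\Pi(\cdot;t)$ is a positive multiple of $R_i$ plus a linear function. It has at most one maximizer in $[\hat p_i,\min\{z,t\}]$, and none in $(z,t)$. So $P_\delta(t)$ has at most two points, and the mean determines their probabilities. \qed

\end{document}
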